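\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cU{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof for counting complete multi-level posets in $k$-Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $La(n,P,Q)$ be the largest number of copies of a poset $Q$ in a $P$-free family of subsets of $[n]$. Gerbner, Keszegh and Patk\'os proved that if $Q$ is a complete $s$-level poset and $P$ is the chain on $s+1$ elements, then a union of full levels attains $La(n,P,Q)$ up to a polynomial factor. We prove this by a short direct count, with no induction, no profile vectors and no extremal theorem.

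With Sperner's theorem added, the method replaces the polynomial factor by a constant. It also gives $La(n,P,Q)=\Theta(u^nn^{-|Q|/2})$ whenever $P$ has larger height than $Q$, where $u$ is the number of up-sets of $Q$. We determine for which of these pairs a union of full levels has the optimal order of magnitude. For all the others, such unions lose an exponential factor.
\end{abstract}

\section{Introduction}

By Sperner's theorem \cite{S}, an antichain of subsets of $[n]=\{1,\dots,n\}$ has at most $\binom{n}{\lfloor n/2\rfloor}$ members. Erd\H os \cite{Er} extended this to \textit{$k$-Sperner} families, those without a chain of $k+1$ sets. In both results a largest family can be built from \textit{full levels} $\binom{[n]}{i}=\{F\subseteq[n]:|F|=i\}$. Katona and Tarj\'an \cite{KT} began the study of families avoiding other posets. Gerbner, Keszegh and Patk\'os \cite{GKP} then proposed to count the copies of one poset while forbidding another.

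\vskip 0.3truecm
\noindent\textbf{Definition.} Let $Q$ be a finite non-empty poset. A map $\phi:Q\to 2^{[n]}$ is \textit{monotone} if $p\le q$ implies $\phi(p)\subseteq\phi(q)$. A \textit{copy of $Q$} is the image of an injective monotone map. We write $c(Q,\cF)$ for the number of copies of $Q$ contained in a family $\cF$, call $\cF$ \textit{$P$-free} if $c(P,\cF)=0$, and put
\[
La(n,P,Q)=\max\{c(Q,\cF):\cF\subseteq 2^{[n]}\text{ is $P$-free}\}.
\]

The chain on $k$ elements is denoted by $P_k$, and the \textit{height} $l(P)$ is the size of a longest chain of $P$. All asymptotic notation is for fixed posets.

Katona \cite{K} found $La(n,P_3,P_2)$, and Gerbner and Patk\'os \cite{GP} showed that $La(n,P_l,P_k)$ is attained by a union of full levels for all $l>k$. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} proved that $La(n,P,P_k)=\Theta(La(n,P_{k+1},P_k))$ if $l(P)>k$. See \cite{BMNP} for results on forbidden posets of height two. For general $Q$ the following was proposed.

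\begin{conjecture}[{\cite[Conjecture 1.7]{GKP}}]\label{conj:levels}
If $l(P)>l(Q)$, then there are $P$-free unions of full levels $\cF_n\subseteq 2^{[n]}$ with $La(n,P,Q)=(1+o(1))c(Q,\cF_n)$.
\end{conjecture}

As in \cite{GKP}, the conjecture \textit{almost holds} for the pair $P,Q$ if it is true with $O(n^C)$ in place of $1+o(1)$, for some $C=C(P,Q)$. The \textit{complete multi-level poset} $K_{r_1,\dots,r_s}$ consists of $s$ antichains of sizes $r_1,\dots,r_s$, called its \textit{parts}, with each part entirely below the next. The main theorem of \cite{GKP} says that the conjecture almost holds for these posets.

\begin{theorem}[{\cite[Corollary 1.11]{GKP}}]\label{thm:main}
For every $K=K_{r_1,\dots,r_s}$ there are a constant $C$ and $P_{s+1}$-free unions of full levels $\cF_n\subseteq 2^{[n]}$ such that
\[
La(n,P_{s+1},K)=O\big(n^Cc(K,\cF_n)\big).
\]
\end{theorem}

The original proof, which is the only one we know of, adds the parts one at a time by a gluing theorem. The gluing theorem rests on the profile polytope method and on bounds for intersection and intersection-union profile vectors of antichains. Those bounds need a second induction and a theorem each of Bollob\'as \cite{B} and Katona \cite{K}.

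Our proof uses none of this. We show that $s$ full levels already contain a polynomial fraction of \textit{all} copies of $K$ in $2^{[n]}$. The upper bound can therefore ignore the forbidden chain.

The only tool is the standard encoding of a monotone map by a sequence of up-sets. In an equivalent form, with antichains in place of up-sets, it was used by Falgas-Ravry, Markstr\"om, Treglown and Zhao \cite{FMTZ} to count the copies of a poset in $2^{[n]}$. They also pointed out that the frequencies in the encoding determine the levels on which the copy lies. Our contribution is to apply the encoding to $La(n,P,Q)$.

\vskip 0.2truecm
The same approach gives more. A set $U\subseteq Q$ is an \textit{up-set} if $p\in U$ and $p\le q$ imply $q\in U$. Let $u=u(Q)$ be the number of up-sets, including $\emptyset$. Let $d(q)$ be the number of up-sets containing $q$, and let $\delta(Q)$ be the number of different values of $d$.

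\begin{theorem}\label{thm:order}
Let $P,Q$ be posets with $l(P)>l(Q)$, and let $u=u(Q)$.

\textbf{(a)} $La(n,P,Q)=\Theta(u^nn^{-|Q|/2})$.

\textbf{(b)} If $\delta(Q)<l(P)$, then $\cF_n=\bigcup_{q\in Q}\binom{[n]}{d(q)\lfloor n/u\rfloor}$ is $P$-free and $La(n,P,Q)=O(c(Q,\cF_n))$.

\textbf{(c)} If $\delta(Q)\ge l(P)$, then there is an $\varepsilon>0$ such that for large $n$ every $P$-free union of full levels $\cF\subseteq 2^{[n]}$ satisfies $c(Q,\cF)\le e^{-\varepsilon n}La(n,P,Q)$.
\end{theorem}

For chains $Q$, part \textbf{(a)} follows from \cite{GP,GMNPV}. To state some consequences, let $N$ be the poset on $x_1,x_2,y_1,y_2$ whose relations are $x_1<y_1$, $x_2<y_1$ and $x_2<y_2$. Let $Q_1*Q_2$ be obtained by placing all of $Q_1$ below all of $Q_2$.

\begin{corollary}\label{cor:cons}
\textbf{(a)} For every fixed $k\ge s$ we have
\[
La(n,P_{k+1},K_{r_1,\dots,r_s})=\Theta\left(\frac{(2^{r_1}+\dots+2^{r_s}-s+1)^n}{n^{(r_1+\dots+r_s)/2}}\right),
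\]
and a union of $s$ full levels attains this order. Thus Theorem~\ref{thm:main} holds with $C=0$.

\textbf{(b)} $La(n,P_3,N)=\Theta(8^n/n^2)$, and Conjecture~\ref{conj:levels} fails for the pair $P_3,N$ by an exponential factor.

\textbf{(c)} Conjecture~\ref{conj:levels} almost holds for $P_{l(Q_1*Q_2)+1},Q_1*Q_2$ if and only if it almost holds for both $P_{l(Q_1)+1},Q_1$ and $P_{l(Q_2)+1},Q_2$.
\end{corollary}

Part \textbf{(b)} closes the gap between the bounds $2^{(2.9502\ldots+o(1))n}$ and $o(8^n)$ of \cite[Theorem 1.4]{GKP}. Part \textbf{(c)}, applied with an antichain as one of the two posets, implies all the ``almost holds'' assertions of the gluing theorems \cite[Theorems 1.9 and 1.10]{GKP}.

The auxiliary theorem of \cite{GKP} on $r$-tuples is no longer needed for Theorem~\ref{thm:main}. Since it is of interest in itself, we reprove it as well, with the same explicit factors. For $\cA\subseteq 2^{[n]}$ let $\beta^r(\cA)$ count the $r$-element subfamilies of $\cA$ with empty intersection. Let $\gamma^r(\cA)$ count those whose union is in addition $[n]$.

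\begin{theorem}[{\cite[Theorem 1.8]{GKP}}]\label{thm:tuples}
Let $n\ge1$ and let $\cA\subseteq 2^{[n]}$ be an antichain.

\textbf{(a)} If $r\ge3$, then $\gamma^r(\cA)\le n^{2r}\gamma^r\big(\binom{[n]}{\lfloor n/2\rfloor}\big)$.

\textbf{(b)} For every $r\ge 1$ we have $\beta^r(\cA)\le n^{2r+1}\max_i\beta^r\big(\binom{[n]}{i}\big)$.

\textbf{(c)} With $k=\lfloor (n+1)/3\rfloor$ we have $\beta^2(\cA)\le\frac{n!}{2\,k!\,k!\,(n-2k)!}$. For $n\ge2$ the level $\binom{[n]}{k}$ gives equality.
\end{theorem}

The maximum of $\gamma^2$ is given by the theorems of Sperner and Bollob\'as \cite{B}, and is quoted from them in \cite{GKP}. For $n\equiv2\pmod 3$ the formula in \textbf{(c)} corrects the one printed in \cite{GKP}; the extremal level is the same.

Section 2 contains the whole proof of Theorem~\ref{thm:main}. The next two sections are not needed for it: Section 3 proves Theorem~\ref{thm:order} and Corollary~\ref{cor:cons}, and Section 4 proves Theorem~\ref{thm:tuples}. We end with some remarks in Section 5.

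\section{Proof of Theorem~\ref{thm:main}}

Let $Q$ be a poset with $m$ elements, let $\cU$ be the set of its up-sets, and let $u=|\cU|$. Record a map $\phi:Q\to2^{[n]}$ as the word $U_1U_2\dots U_n$, where
\[
U_x=\{q\in Q:x\in\phi(q)\}.
\]
The map is monotone exactly when every $U_x$ is an up-set. So monotone maps correspond bijectively to the $u^n$ words in $\cU^n$, and $|\phi(q)|$ is the number of positions whose letter contains $q$.

If every up-set occurs in the word, then $\phi$ is injective. Indeed, if $p\not\le q$, then the up-set $V_p=\{p':p'\ge p\}$ contains $p$ but not $q$, so $\phi(p)\ne\phi(q)$. Note also that each copy of $Q$ is the image of at least one and at most $m!$ injective monotone maps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Q=K$. There are only $u^n$ monotone maps, so
\[
La(n,P_{s+1},K)\le u^n.
\]

Let $t=\lfloor n/u\rfloor\ge1$ and $\cF_n=\bigcup_{q\in K}\binom{[n]}{td(q)}$. Exchanging two elements of the same part is an automorphism of $K$, so $d$ is constant on each part. Hence $\cF_n$ is a union of at most $s$ full levels, and it is $P_{s+1}$-free.

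Consider the words that contain every up-set exactly $t$ times in their first $ut$ positions and have the letter $\emptyset$ in the other positions. Each gives an injective monotone map with $|\phi(q)|=td(q)$ for all $q$, and so a copy of $K$ in $\cF_n$. There are $(ut)!/(t!)^u$ such words. This is the largest of the at most $(n+1)^u$ multinomial coefficients in the expansion of $(1+\dots+1)^{ut}=u^{ut}$. Therefore
\[
c(K,\cF_n)\ge\frac{u^{ut}}{m!\,(n+1)^u}\ge\frac{La(n,P_{s+1},K)}{m!\,u^u\,(n+1)^u}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:order} and Corollary~\ref{cor:cons}}

We keep the notation of Section 2 and sharpen its two estimates. For the lower bound we allow the letter frequencies to vary slightly.

\begin{lemma}\label{lem:lower}
As $t\to\infty$, there are $\Omega(u^{ut}t^{-m/2})$ injective monotone maps $\phi:Q\to2^{[ut]}$ with $|\phi(q)|=td(q)$ for all $q\in Q$.
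\end{lemma}

\begin{proof}
Consider the $m+1$ equations
\[
\sum_{U\in\cU}z_U=0,\qquad \sum_{U\in\cU:\,q\in U}z_U=0\quad(q\in Q)
\]
in the $u$ unknowns $z_U$. Here $u\ge m+1$, since $\emptyset$ and the $V_q$ are distinct up-sets. The system has $u-m-1$ linearly independent integer solutions. Their integer combinations give $\Omega(t^{(u-m-1)/2})$ solutions with $|z_U|\le\sqrt t$ for all $U$.

Fix such a solution. For $t\ge 2$, any word in which each $U$ occurs exactly $t+z_U>0$ times gives a map of the required kind. By Stirling's formula $(t+z)!=\Theta(t!\,t^z)$ uniformly for $|z|\le\sqrt t$. So the number of these words is
\[
\frac{(ut)!}{\prod_U(t+z_U)!}=\Theta\left(\frac{(ut)!}{(t!)^u}\right)=\Theta\big(u^{ut}t^{-(u-1)/2}\big).
\]
Summing over the solutions proves the lemma.
\end{proof}

For the upper bound we use Sperner's theorem as an anticoncentration inequality, as Erd\H os did in \cite{Er}. An antichain on a $j$-element set contains a uniformly random subset with probability at most $2^{-j}\binom{j}{\lfloor j/2\rfloor}\le(j+1)^{-1/2}$.

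\begin{lemma}\label{lem:upper}
Let $\cA_q\subseteq2^{[n]}$ be an antichain for each $q\in Q$. Then at most $u^n\left(\frac{um}{2n}\right)^{m/2}$ monotone maps satisfy $\phi(q)\in\cA_q$ for all $q$.
\end{lemma}

\begin{proof}
Split $[n]$ into blocks $B_q$ $(q\in Q)$ of size at least $\lfloor n/m\rfloor$, and choose a word of $\cU^n$ uniformly at random. Both $V_q$ and $V_q\setminus\{q\}$ are up-sets. Let $X_q$ be the set of positions in $B_q$ that carry one of these two letters.

Condition on the sets $X_q$ and on all letters outside their union. The two letters possible on $X_q$ differ only in $q$. Hence $\phi(q)=C_q\cup Y_q$, where $C_q$ is a fixed set disjoint from $X_q$, and the $Y_q\subseteq X_q$ are independent uniformly random subsets. The family $\{Y\subseteq X_q:C_q\cup Y\in\cA_q\}$ is an antichain. So the conditional probability that $\phi(q)\in\cA_q$ for all $q$ is at most $\prod_q(|X_q|+1)^{-1/2}$.

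The variables $|X_q|$ are independent and binomial with parameters $|B_q|$ and $2/u$. A binomial variable $Z$ with parameters $b$ and $\pi$ satisfies
\[
\mathbb E\frac1{Z+1}=\frac{1-(1-\pi)^{b+1}}{(b+1)\pi}\le\frac1{(b+1)\pi}.
\]
By the Cauchy--Schwarz inequality, $\mathbb E(|X_q|+1)^{-1/2}\le\left(\frac{um}{2n}\right)^{1/2}$. Multiplying over $q$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We begin with \textbf{(a)}. A $P$-free family has no chain of $|P|$ sets. Repeatedly removing its minimal members therefore splits it into at most $|P|-1$ antichains. Apply Lemma~\ref{lem:upper} to each of the at most $(|P|-1)^m$ ways of assigning these antichains to the elements of $Q$. This gives the upper bound.

For the lower bound we attach labels to full levels. The device resembles the constructions of \cite{KT,GST}, but here the level depends on the label. Let $t=\lfloor(n-m)/u\rfloor$ and identify $Q$ with a subset of $[n]\setminus[ut]$. Put $L_q=\{p\in Q:p\le q\}$ and
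\[
\cG=\left\{F\cup L_q:\ q\in Q,\ F\in\binom{[ut]}{td(q)}\right\}.
\]
If $F\cup L_p\subsetneq F'\cup L_q$ are members of $\cG$, then $p\le q$. Also $p\ne q$, because members with the same label have the same size. So $\cG$ has no chain of more than $l(Q)$ sets, and it is $P$-free. The maps $\phi$ of Lemma~\ref{lem:lower} give distinct injective monotone maps $q\mapsto\phi(q)\cup L_q$ into $\cG$. Thus $c(Q,\cG)=\Omega(u^nn^{-m/2})$.

In \textbf{(b)} the family $\cF_n$ has fewer than $l(P)$ levels, so it is $P$-free. Lemma~\ref{lem:lower} with $t=\lfloor n/u\rfloor$ gives $c(Q,\cF_n)=\Omega(u^nn^{-m/2})$, and \textbf{(a)} finishes the proof.

For \textbf{(c)}, call a monotone map \textit{typical} if $|\phi(q)|$ is within $n/(3u)$ of $nd(q)/u$ for every $q$. For a uniformly random word, $|\phi(q)|$ is binomial with parameters $n$ and $d(q)/u$. By Hoeffding's inequality \cite{H}, such a variable deviates from its mean by more than $a$ with probability at most $2e^{-2a^2/n}$. So at most $2me^{-2n/(9u^2)}u^n$ monotone maps are not typical. In view of \textbf{(a)}, it suffices to show that for $n\ge3u|P|$ a union $\cF$ of full levels that contains the image of a typical map also contains a copy of $P$.

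The function $d$ takes at least $l=l(P)$ integer values, all between $1$ and $u-1$. Hence $\cF$ contains levels $i_1<\dots<i_l$ such that each of the numbers $i_1,\ i_2-i_1,\dots,\ i_l-i_{l-1},\ n-i_l$ is at least $n/(3u)\ge|P|$. Identify $P$ with the last $|P|$ points of $[n]$. For $p\in P$ let $L_p=\{p'\in P:p'\le p\}$, and let $h(p)$ be the size of a longest chain with top element $p$. Then $p\mapsto[\,i_{h(p)}-|L_p|\,]\cup L_p$ is an injective monotone map from $P$ into $\cF$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
If $p<q$, then every up-set containing $p$ contains $q$, while $V_q$ contains $q$ and not $p$. So $d$ is strictly increasing, and $\delta(Q)\ge l(Q)$ for every $Q$.

For \textbf{(a)}, a non-empty up-set of $K_{r_1,\dots,r_s}$ consists of a non-empty subset of one part together with all higher parts. Hence $u=1+\sum_i(2^{r_i}-1)$. As $d$ is constant on the parts, $\delta=s$, and Theorem~\ref{thm:order} \textbf{(a)} and \textbf{(b)} apply.

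For \textbf{(b)}, the up-sets of $N$ are
\[
\emptyset,\ \{y_1\},\ \{y_2\},\ \{y_1,y_2\},\ \{x_1,y_1\},\ \{x_1,y_1,y_2\},\ \{x_2,y_1,y_2\},\ N.
\]
So $u=8$, and $d$ takes the values $3,2,6,5$ at $x_1,x_2,y_1,y_2$. Thus $\delta(N)=4\ge l(P_3)$, and Theorem~\ref{thm:order} \textbf{(a)} and \textbf{(c)} apply.

For \textbf{(c)}, Theorem~\ref{thm:order} shows that the conjecture almost holds for $P_{l(Q)+1},Q$ exactly when $\delta(Q)=l(Q)$. The up-sets of $Q_1*Q_2$ are the up-sets of $Q_2$ and the sets $U\cup Q_2$ with $U$ a non-empty up-set of $Q_1$. So in $Q_1*Q_2$ the values of $d$ on $Q_1$ are unchanged and are at most $u(Q_1)-1$. The values on $Q_2$, which were positive, increase by $u(Q_1)-1$. Therefore $\delta(Q_1*Q_2)=\delta(Q_1)+\delta(Q_2)$. The height is also additive and $\delta\ge l$ always holds, so the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:tuples}}

In part \textbf{(a)} we again compare one level with the whole power set. The deduction of \textbf{(b)} from \textbf{(a)} is that of \cite{GKP}, and \textbf{(c)} uses Lubell's permutation method \cite{L}.

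\begin{proof}[Proof of Theorem~\ref{thm:tuples}]
To prove \textbf{(a)}, put $h=\lfloor n/2\rfloor$ and $\cM=\binom{[n]}{h}$. We may assume $|\cA|\ge r$, so $|\cM|\ge r$ by Sperner's theorem, and $n\ge3$. If $n=3$, then $r=|\cA|=3$ and $\gamma^3(\cA)\le1=\gamma^3(\cM)$. So let $n\ge4$.

Call a sequence of $r$ subsets of a ground set, with repetitions allowed, \textit{good} if its intersection is empty and its union is the ground set. Good sequences correspond to words whose letters are the $T=2^r-2$ non-empty proper subsets of $[r]$. In particular $\gamma^r(\cA)\le T^n/r!$.

Let $G_n$ be the number of good sequences on $[n]$ all of whose members have size $\lfloor n/2\rfloor$. The members of such a sequence can be extended to an $r$-element subfamily of $\cM$, which still has empty intersection and union $[n]$. Each subfamily arises from at most $r^r$ sequences, so $G_n\le r^r\gamma^r(\cM)$.

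Suppose $n=2h$. Let $g(v)$ count the good sequences on $[h]$ with size vector $v\in\{0,\dots,h\}^r$. Take two good sequences with the same size vector, place one on each half of $[n]$, complement the second within its half, and take termwise unions. The result is a good sequence of $h$-sets, so by the Cauchy--Schwarz inequality
\[
G_{2h}\ge\sum_vg(v)^2\ge\frac{T^{2h}}{(h+1)^r}.
\]

Suppose $n=2h+1$. Start with a good sequence of $(h-1)$-sets on $[2h-2]$. Add to each member exactly one of the three remaining points, using all three. This can be done in at least $6\cdot3^{r-3}\ge T$ ways and gives good sequences of $h$-sets. Hence
\[
G_{2h+1}\ge T\,G_{2h-2}\ge\frac{T^{n-2}}{h^r}\ge\frac{T^n}{(4h)^r}.
\]

In both cases $T^n\le b^rG_n$, where $b=h+1$ for even $n$ and $b=4h$ for odd $n$. Since $eb\le n^2$ for $n\ge4$, we conclude that
\[
\gamma^r(\cA)\le\frac{T^n}{r!}\le\frac{b^rr^r}{r!}\gamma^r(\cM)\le(eb)^r\gamma^r(\cM)\le n^{2r}\gamma^r(\cM).
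\]

We turn to \textbf{(c)}. A permutation of $[n]$ has at most one initial segment and at most one final segment in $\cA$. An ordered pair $A,B$ of disjoint members of $\cA$ occurs as these two segments in $|A|!\,|B|!\,(n-|A|-|B|)!$ permutations. This product is smallest when the three numbers differ by at most one, so it is at least $k!\,k!\,(n-2k)!$. Hence $2\beta^2(\cA)\,k!\,k!\,(n-2k)!\le n!$. For $n\ge2$ we have $k\ge1$, and $\binom{[n]}{k}$ gives equality.

Part \textbf{(b)} is trivial for $r=1$ and follows from \textbf{(c)} for $r=2$. For $r\ge3$, group the subfamilies by their union $J$ and apply \textbf{(a)} to $\cA\cap2^J$. This gives
\[
\beta^r(\cA)\le n^{2r}\sum_{j=1}^n\binom nj\gamma^r\left(\binom{[j]}{\lfloor j/2\rfloor}\right)\le n^{2r}\sum_{j=1}^n\beta^r\left(\binom{[n]}{\lfloor j/2\rfloor}\right),
\]
and the claim follows.
\end{proof}

\section{Remarks}

The levels in Theorem~\ref{thm:main} are explicit. On the $i$th part of $K_{r_1,\dots,r_s}$ we have $d=2^{r_i-1}+\sum_{j<i}(2^{r_j}-1)$. For the butterfly $K_{2,2}$, for example, $La(n,P_3,K_{2,2})=\Theta(7^n/n^2)$, and this order is attained by the levels $2\lfloor n/7\rfloor$ and $5\lfloor n/7\rfloor$.

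\bigskip
The constant factor in Theorem~\ref{thm:order} \textbf{(b)} cannot always be replaced by $1+o(1)$. Tompkins \cite{T} recently constructed $K_{1,2,1}$-free families that are asymptotically larger than two middle levels, while any three full levels contain $K_{1,2,1}$. His result therefore already refutes Conjecture~\ref{conj:levels}, by a constant factor, for the pair $K_{1,2,1},P_1$. Theorem~\ref{thm:order} \textbf{(c)} shows that the failure can be exponential, even when $P$ is a chain.

\bigskip
We have not addressed the exact results of \cite{GKP} for special posets, such as those for $K_{r_1,\dots,r_s}$ when no two consecutive $r_i$ exceed $1$. We also do not know whether Conjecture~\ref{conj:levels} holds, with the factor $1+o(1)$, for every pair $P_{s+1},K_{r_1,\dots,r_s}$.

\end{document}
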